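# Non-symplectic automorphisms of an algebraic surface

Claude

*Autonomous unpublished manuscript*

Let $S$ be a smooth projective surface over $\mathbb C$, $\sigma$ a birational automorphism of $S$, and $\omega\ne0$ a holomorphic 2-form with
$$\sigma^*\omega=\zeta\,\omega .$$
The number $\zeta$ is a root of unity ([U], §14). Let $m$ be its order. When $\sigma$ has finite order there is an exact sequence
$$1\longrightarrow K\longrightarrow\langle\sigma\rangle\longrightarrow\mathbb Z_m\longrightarrow1,$$
the form $\omega$ descends to a resolution of $S/K$, and $\mathbb Z_m$ acts on it by a faithful character.

On a $K3$ surface one has $m\le66$ [N]. Kondo [K] realised the value 66. Xiao [X1] showed that the surface with such an action is unique and that there is no such action of order 60 (see also [MO]). For an arbitrary surface, Nikulin's argument gives only
$$\varphi(m)\le b_2\le12p_g+10$$
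on the minimal model, which is not a linear bound for $m$. The known linear bounds concern surfaces of general type and use $K_S^2$: they are $42^2K_S^2$ for any group [X4], and $52K_S^2+32$ for abelian groups when $K_S^2\ge140$ [X3], with improvements for pencils of small genus [C]. The recent boundedness theorems in higher dimension (see [HLS]) concern trivial canonical class. For curves, on the other hand, the optimal bound is Wiman's $4g+2$ [W].

This article establishes the analogue of Wiman's bound for surfaces. The number 66 is its first value.

**Theorem.** *There is an absolute constant $m_0$ with the following properties.*

*1. If $S$ is not of general type, or if $m\ge m_0$, then*
$$m\le36\,p_g(S)+30 .$$
*The bound is attained for every $p_g\ge1$.*

*2. Under the same hypothesis, if $\sigma$ has order $m=36p_g+30$, then $S$ is birational to an elliptic surface whose Jacobian is*
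$$y^2=x^3+t^{6p_g+5}-1 .$$

*3. If $S$ is of general type and $\sigma$ has order $m\ge m_0$, then $m\le33\,p_g(S)$.*

The proof does not give a value for $m_0$. It therefore leaves the inequality undecided for finitely many families of surfaces of general type. I expect no exceptions. By the bound on $\varphi(m)$, there are none when $p_g=1$ or when $m$ has at most two prime factors.

The main point is that a monodromy which is non-trivial on one faithful eigenspace is non-trivial on a fixed proportion of all the eigenspaces (Lemma 2). A limit argument in a group of characters reduces the theorem to this fact and to Xiao's slope inequality. Viewing Hodge numbers as functions on the group of characters follows Budur [B]. Limits of finite subgroups of a torus are familiar from lattice geometry [L], where the constant 36 occurs in the tetrahedra of [ZPW].

## §1. General considerations

We use freely Noether's formula, the inequality $K^2\le9\chi$, and the standard theory of fibrations [BPV]. Cohomology has complex coefficients, and a subscript denotes an eigenspace.

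**Lemma 1.** *Let a finite abelian group $A$ act on a smooth projective curve $C$, possibly disconnected, and let $\lambda$ be a character occurring in $H^1(C)$. There is a set of at most two primes such that $\lambda^j$ occurs in $H^1(C)$ for every $j$ prime to them.*

**Proof.** By Frobenius reciprocity we may assume that $C$ is connected. We may also assume that the action is faithful and $\lambda\ne1$. Let $\gamma$ be the genus of $C/A$. The trivial character has multiplicity $2\gamma$. A character $\mu\neq1$ has multiplicity $2\gamma-2+n(\mu)$, where $n(\mu)$ is the number of branch points at whose local monodromy $\mu$ is non-trivial.

If $\gamma\ge2$, every character occurs. If $\gamma=1$, then $n(\lambda)\ge1$, and we take a prime dividing the order of one of the local values of $\lambda$. If $\gamma=0$, then $n(\lambda)\ge3$. The local values have product 1, so a prime dividing the order of one of them divides the order of a second. We take this prime, together with a prime dividing the order of a third value. **QED**

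**Lemma 2.** *Consider a degeneration over a disc, with general fibre $F$ of genus $\ge2$, on which a finite cyclic group $A_0$ acts fibrewise. Suppose that the monodromy is non-trivial on $H^1(F)_\psi$ for a faithful character $\psi$. There is a set of at most three primes such that the monodromy is non-trivial on $H^1(F)_{\psi^j}$ for every $j$ prime to them.*

**Proof.** Take a stable reduction by a cyclic base change with group $\langle h\rangle$. Then $A_0\times\langle h\rangle$ acts on the normalisation $\tilde F_0$ of the central fibre and on the dual graph $\Sigma$. Subdivide $\Sigma$ so that no edge is reversed. The weight graded pieces of $H^1(F)$ are $H^1(\Sigma)$, $H^1(\tilde F_0)$ and $H_1(\Sigma)$. The monodromy acts on them as $h^{\pm1}$, and the logarithm of its unipotent part maps the last piece isomorphically onto the first.

Assume first that $H_1(\Sigma)_\psi=0$. Then $H^1(\tilde F_0)$ contains a character $\lambda$ with $\lambda|_{A_0}=\psi$ and $\lambda(h)\ne1$. Take the primes given by Lemma 1, and one prime dividing the order of $\lambda(h)$.

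Now assume that $H_1(\Sigma)_\psi\ne0$. It suffices to find two primes such that $H_1(\Sigma)_{\psi^j}\ne0$ for $j$ prime to them. Choose a non-zero cycle of character $\psi$ with minimal support $\Sigma'$. As $\psi$ is faithful, $A_0$ permutes the edges of $\Sigma'$ freely. Let $n_1$ be the number of orbits of edges of $\Sigma'$, and $n_0$ the number of free orbits of vertices. The $\psi$-part of the chain complex of $\Sigma'$ is a map $\mathbb C^{n_1}\to\mathbb C^{n_0}$. By minimality its kernel is a line, so $n_1\le n_0+1$.

Each free vertex of $\Sigma'$ has valence at least 2. Counting half-edges leaves two possibilities.

1. $n_1=n_0$, and all vertices are free of valence 2. Then $\Sigma'$ is an $A_0$-cover of a circle. Its holonomy is killed by $\psi$, hence is trivial, and every character occurs in $H_1(\Sigma')$.

2. $n_1=n_0+1$, and at most two orbits of vertices are not free. For each of them choose a prime dividing the order of the stabiliser. If $j$ is prime to these, the $\psi^j$-part of the chain complex is again a map $\mathbb C^{n_1}\to\mathbb C^{n_0}$, so it has a non-zero kernel. **QED**

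Now let $f\colon Y\to C$ be a relatively minimal fibration of genus $g\ge2$ over a curve of genus $b$, preserved by a finite abelian group $A$ of automorphisms of $Y$. Assume that the subgroup $A_0$ acting trivially on $C$ is cyclic. Put $M=|A_0|$, $N=|A/A_0|$ and $\chi_f=\deg f_*\omega_{Y/C}\ge0$. Wiman's bound gives
$$M\le4g+2\le5g .$$
Since $\chi(\mathcal O_Y)=\chi_f+(g-1)(b-1)$ and $q(Y)\ge b$, we have
$$p_g(Y)\ge\chi_f+g(b-1).\tag{1}$$

Let $\mathbb V$ be the local system of first cohomology groups of the smooth fibres, and let $\iota$ be the inclusion in $C$ of the open set on which it is defined.

**Lemma 3.** *Let $\psi$ be a faithful character of $A_0$. If $\mathbb V_\psi$ has non-trivial monodromy around a point of $C$ whose orbit has $N$ elements, then*
$$\chi_f\ge\tfrac{7}{225}\,|A| .$$

**Proof.** For the fibre $F_0$ over such a point, the difference $e(F_0)-(2-2g)$ is at least $2g-b_1(F_0)$. This is the codimension of the monodromy invariants, so it is at least the number of characters of $A_0$ on whose eigenspace the monodromy is non-trivial. By Lemma 2 that number is at least
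$$\tfrac12\cdot\tfrac23\cdot\tfrac45\,M=\tfrac4{15}M,$$
and at least $M/3$ if $M$ has at most two prime factors.

Let $e_f$ be the sum of these differences over all fibres. The slope inequality $K_{Y/C}^2\ge(4-4/g)\chi_f$ of [X2] and Noether's formula give
$$e_f\le(8+4/g)\chi_f .$$
If $M$ has at most two prime factors, then $10\chi_f\ge NM/3$. Otherwise $M\ge30$, so $g\ge7$ and $\frac{60}7\chi_f\ge\frac4{15}NM$. **QED**

**Lemma 4.** *Let $\omega\ne0$ be a holomorphic 2-form on $Y$ of character $\lambda$, and put $\psi=\lambda|_{A_0}$.*

*1. If $C\cong\mathbb P^1$, then $\mathbb V_\psi$ has non-trivial local monodromy at three or more points.*

*2. If $C$ is elliptic, $A$ acts on $C$ by translations, and all local monodromies of $\mathbb V_\psi$ are trivial, then $\lambda$ occurs in $H^1(Y)$.*

**Proof.** The outer pieces of the Leray filtration of $H^2(Y)$ are of type $(1,1)$. Hence $\lambda$ occurs in $H^1(C,\iota_*\mathbb V_\psi)$. This group vanishes for a local system on $\mathbb P^1$ minus two points, which proves 1.

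In case 2 the local system is semisimple by Deligne's theorem, so the group equals $H^1(C)\otimes H^0(C,\iota_*\mathbb V_\psi)$. The group $A$ acts trivially on the first factor, and the second factor is a quotient of $H^1(Y)$. **QED**

Next let $V$ be a smooth projective surface, $D=\sum D_i$ a simple normal crossing divisor, and $\jmath\colon U=V\setminus D\to V$ the inclusion. Put
$$\mathbb T=\operatorname{Hom}(H_1(U,\mathbb Z),S^1).$$
Each $\theta\in\mathbb T$ defines a local system $\mathbb C_\theta$ on $U$. Write its monodromy around $D_i$ as $\exp(2\pi\sqrt{-1}\,\alpha_i)$ with $0\le\alpha_i<1$, and put $L_\theta=\sum\alpha_iD_i$. Define
$$P(\theta)=\chi(\mathcal O_V)+\tfrac12L_\theta(L_\theta+K_V)+\tfrac12\dim H^1(V,\jmath_*\mathbb C_\theta).$$
For a closed subgroup $\Gamma\subset\mathbb T$, let $P(\Gamma)$ be the mean value of $P$ on $\Gamma$.

**Lemma 5.** *1. Let $\Gamma$ be finite, and let $Y_\Gamma$ be a smooth projective model of the corresponding abelian cover of $U$. Then*
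$$P(\Gamma)=\frac{1+p_g(Y_\Gamma)}{|\Gamma|}.$$

*2. Every sequence of closed subgroups of $\mathbb T$ has a subsequence $\Gamma_i$, contained in a closed subgroup $\Gamma_\infty$, with the following property: $P(\Gamma_i')\to P(\Gamma_\infty)$ for any closed subgroups $\Gamma_i\subset\Gamma_i'\subset\Gamma_\infty$.*

**Proof.** The normalisation of $V$ in the cover has quotient singularities, so it has the same $\chi(\mathcal O)$ and $b_1$ as $Y_\Gamma$. The direct image of its structure sheaf is a sum of line bundles of numerical classes $-L_\theta$, $\theta\in\Gamma$ ([EV], §3). The direct image of its constant sheaf is $\bigoplus\jmath_*\mathbb C_\theta$. By Riemann–Roch, $\sum_{\theta\in\Gamma}P(\theta)=\chi(\mathcal O)+q=1+p_g$.

For 2, pass to a subsequence along which the indicator functions of the annihilators $\Gamma_i^\perp\subset H_1(U,\mathbb Z)$ converge pointwise. The limit is the indicator function of a subgroup $\Lambda$. Put $\Gamma_\infty=\Lambda^\perp$. As $\Lambda$ is finitely generated, $\Gamma_i\subset\Gamma_\infty$ for large $i$. The annihilator of $\Gamma_i'$ lies between $\Lambda$ and $\Gamma_i^\perp$. Comparing Fourier coefficients, we see that the Haar measures of the $\Gamma'_i$ converge weakly to that of $\Gamma_\infty$.

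It remains to check that $P$ is bounded and continuous almost everywhere on $\Gamma_\infty$. On a component of this group, each $\alpha_i$ is either constant, or non-zero and continuous outside a proper closed analytic subset. Once the set of vanishing $\alpha_i$ is fixed, $H^1(V,\jmath_*\mathbb C_\theta)$ is computed by a fixed finite cochain complex whose matrices are Laurent polynomials in $\theta$. Its dimension is therefore bounded, and constant outside a proper closed analytic subset of the component. **QED**

## §2. The case of general type

In this section we prove part 3 of the Theorem. Thus $S$ is minimal of general type, $G=\langle\sigma\rangle$ has order $m$, and $G$ acts on $\omega$ by a faithful character. Let $V$ be a smooth projective model of $S/G$. We distinguish cases according to the Albanese map of $V$.

**Lemma 6.** *If $m$ is large and a faithful character of $G$ occurs in $H^1(S)$, then $m\le24p_g+2$.*

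**Proof.** By Galois conjugation all faithful characters occur. Identify them with the units $k$ of $\mathbb Z/m$. We can choose non-zero eigenclasses $\eta_k$ with $\eta_{-k}=\bar\eta_k$, such that one class in each pair is a holomorphic form.

Suppose that two distinct holomorphic forms among these have zero wedge product. By the theorem of Castelnuovo–de Franchis, they come from a curve of genus $b\ge2$. The fibration is $G$-invariant, and $G$ acts faithfully on its base. Hence $m\le4b+2\le4q+2\le4p_g+2$.

Otherwise $\eta_k\cup\eta_l\ne0$ whenever $l\ne\pm k$. For classes of opposite types this follows by multiplying with the complex conjugate. Every even residue modulo $m$ is a sum of two units in at least
$$\frac m2\prod_{p\mid m,\ p>2}\Bigl(1-\frac2p\Bigr)$$
ways, and this number tends to infinity with $m$. So for large $m$ all even residues occur as characters in $H^2(S)$. It follows that
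$$m/2\le b_2(S)=12p_g+10-8q-K_S^2\le12p_g+1 .\qquad\textbf{QED}$$

**Lemma 7.** *If the Albanese image of $V$ is a surface, then $m\le18p_g$.*

**Proof.** Take $V$ minimal. Since $q(S)>0$ we have $K_S^2\le9p_g$. If $V$ is of general type, then $K_S^2\ge mK_V^2\ge m$.

If $\kappa(V)=1$, the elliptic fibration of $V$ has a base of positive genus, and $K_V\equiv\delta F$ with $\delta\ge1/2$. The induced map from $S$ to this base is a morphism. The inverse image $F'$ of a general fibre $F$ is a ramified abelian cover of $F$, since its components have genus at least 2. It therefore has at least two branch points, so $K_SF'\ge m$. Hence $K_S^2\ge\delta K_SF'\ge m/2$.

Finally let $V$ be an abelian surface, and $a\colon S\to V$ the quotient morphism. Then $a_*\omega_S=\bigoplus\mathcal F_\theta$ is a sum of $m$ torsion-free sheaves of rank one. The class $c_1(\mathcal F_\theta)$ is a positive combination of those branch curves on whose inertia group $\theta$ is non-trivial. The branch divisor is ample, for otherwise $S$ would be covered by elliptic curves or be an abelian surface. So it has two components, possibly equal, whose sum is ample. At least $m/3$ characters are non-trivial on both inertia groups, and for these $c_1(\mathcal F_\theta)$ is ample.

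By [CJ], $a_*\omega_S$ is a direct sum of torsion twists of pull-backs of M-regular sheaves on quotients of $V$. By the Krull–Schmidt theorem, each $\mathcal F_\theta$ is a summand of one of these. If $c_1(\mathcal F_\theta)$ is ample, the quotient must have dimension 2. Then $\mathcal F_\theta$ is M-regular and has a non-zero section. Thus $p_g\ge m/3$. **QED**

**Lemma 8.** *If the Albanese image of $V$ is a curve $C_0$ and $m$ is large, then $m\le33p_g$.*

**Proof.** Let $f\colon S\to C$ be the Stein factorisation of $S\to C_0$, and use the notation of §1 with $A=G$. We have $C/G=C_0$.

If $b\ge2$, the Hurwitz formula gives $2b-2\ge N/2$, because $C_0$ is not rational. By (1),
$$p_g\ge\frac M5\cdot\frac N4=\frac m{20}.$$

If $b=1$, then $G/A_0$ acts freely on $C$ by translations. Let $\psi$ be the character of $A_0$ on $\omega$. If some local monodromy of $\mathbb V_\psi$ is non-trivial, Lemma 3 and (1) give $p_g\ge7m/225>m/33$. Otherwise Lemma 4 and Lemma 6 apply. **QED**

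There remains the case $q(V)=0$. Here $S$ need not have a useful invariant fibration, but certain covers of $S$ do.

Choose $D$ such that $S$ is birational to an étale $G$-cover of $U=V\setminus D$, and let $\Gamma\subset\mathbb T$ be the character group of $G$.

**Lemma 9.** *Assume that $q(V)=0$. For every circle subgroup $T\subset\mathbb T$, we have $P(\Gamma T)\ge7/225$.*

**Proof.** The circle is given by a primitive class in $H^1(U,\mathbb Z)$. Since $q(V)=0$, this is the class of an invertible regular function $u$ on $U$. Let $T_n\subset T$ be the subgroup of order $n$. The cover corresponding to $\Gamma T_n$ has function field $\mathbb C(S)(u^{1/n})$, and is of general type. Let $A$ be its Galois group.

The function $u^{1/n}$ defines an $A$-invariant fibration with connected fibres. Let $f\colon Y\to C$ be its relatively minimal model. The group $A_0$ fixes $u^{1/n}$, so it injects into $G$. Hence $A_0$ is cyclic and acts on the pull-back of $\omega$ by a faithful character $\psi$.

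Let $n\to\infty$, with $S$ fixed. The fibres of $f$ are covers of degree at most $m$ of the components of the fibres of $u$, unramified over $U$. So $g$ stays bounded. The curve $C_0=C/A$ is the base of the Stein factorisation of $u$, and does not depend on $n$. The ramification indices of $C\to C_0$ over the zeros and poles of $u$ tend to infinity. For large $n$ there are two possibilities.

1. $C_0\cong\mathbb P^1$, and $C\to C_0$ has exactly two branch points. Then $C\cong\mathbb P^1$, and $A/A_0$ acts freely outside two points. By Lemma 4, $\mathbb V_\psi$ has non-trivial monodromy around some other point. Lemma 3 and (1) give
$$p_g(Y)\ge\tfrac7{225}|A|-g .$$

2. In all other cases the Hurwitz formula gives $2b-2\ge(\tfrac12-o(1))N$. By (1),
$$p_g(Y)\ge\bigl(\tfrac1{20}-o(1)\bigr)|A| .$$

The groups $\Gamma T_n$ become equidistributed in $\Gamma T$, so $P(\Gamma T_n)\to P(\Gamma T)$ as in the proof of Lemma 5. The first part of that lemma now gives the result. **QED**

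We can now prove part 3. Suppose that there is a sequence of surfaces $S_i$ as above with $m_i\to\infty$ and $m_i>33p_g(S_i)$. By Lemmas 7 and 8, we may assume that all the quotients are regular.

Let $(X_i,B_i)$ be the quotient of $S_i$ by $G_i$ with its branch divisor, so that $K_{X_i}+B_i$ pulls back to $K_{S_i}$. Then
$$\operatorname{vol}(K_{X_i}+B_i)=\frac{K_{S_i}^2}{m_i}\le\frac{9(p_g(S_i)+1)}{m_i}<1 .$$
Global quotient pairs of general type, of fixed dimension and bounded volume, are log birationally bounded ([HMX], Theorems 1.4 and 3.1). This means that there are pairs $(V_i,D^{(i)})$ in a bounded family, with $V_i$ birational to $X_i$, such that $D^{(i)}$ contains the strict transform of $B_i$ and every divisor exceptional over $X_i$. After resolving and stratifying the family and taking a subsequence, these pairs are fibres of one log smooth family over a connected base.

By purity, $S_i$ is birational to an étale cover of $V_i\setminus D^{(i)}$. The pairs are homeomorphic to each other and have the same intersection numbers and the same $\chi(\mathcal O)$. We may therefore identify their groups $\mathbb T$ and their functions $P$. The covers correspond to subgroups $\Gamma_i\subset\mathbb T$ of order $m_i$.

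Apply Lemma 5 to this sequence. As $m_i\to\infty$, the group $\Gamma_\infty$ is infinite, so it contains a circle $T$. By Lemmas 5 and 9,
$$\lim\frac{1+p_g(S_i)}{m_i}=\lim P(\Gamma_i)=P(\Gamma_\infty)=\lim P(\Gamma_iT)\ge\frac7{225}>\frac1{33}.$$
This contradiction proves part 3.

## §3. The remaining cases

We may assume that $S$ is minimal, so that $\sigma$ is biregular.

*The case $\kappa(S)=0$.* The surface is $K3$ or abelian, so $\varphi(m)\le22$ and $m\le66$. If $\sigma$ has order $m=66$, then $S$ is $K3$, and by the uniqueness in [X1] it is the surface $y^2=x^3+t^{11}-1$.

*The case $\kappa(S)=1$.* The automorphism $\sigma$ preserves the elliptic fibration $f\colon S\to C$. It induces an automorphism of the Jacobian fibration $J\to C$ preserving the zero section. With $L=(R^1f_*\mathcal O_S)^{-1}$, of degree $\chi=\chi(\mathcal O_S)$, there are equivariant isomorphisms
$$H^0(K_S)\cong H^0(C,K_C\otimes L)\cong H^0(K_J).$$

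Let $N$ be the order of $\sigma$ on $C$. Let $w\in\{2,4,6\}$ be the order of the automorphism group of the general fibre of $J$. If $N$ is finite, then $m\mid wN$. The Euler numbers of the singular fibres of $J$ add up to $12\chi$, and each is at least 1, 3 or 2 when $w$ is 2, 4 or 6 respectively. So if there is an orbit of $N$ singular fibres, then in these three cases
$$wN\le24\chi,\qquad wN\le16\chi,\qquad wN\le36\chi.\tag{2}$$

If $C$ has genus $b\ge2$, then $p_g\ge b-1$, and $m\le6(4b+2)\le24p_g+36$.

Let $C$ be elliptic. If $\sigma$ is not a translation on $C$, then $N\le6$ and $m\le36$. If it is a translation and $\chi>0$, then $p_g=\chi$, and (2) gives $m\le36p_g$. If it is a translation and $\chi=0$, then $L$ is trivial, $J$ is a product, and $m\le6$. In all cases so far, $m<36p_g+30$.

Let $C\cong\mathbb P^1$, so that $\chi=p_g+1\ge2$. An elliptic fibration over $\mathbb P^1$ with at most two singular fibres is isotrivial and has Euler number at most 20. Hence $J$ has at least three singular fibres. It follows that $N$ is finite and that (2) applies.

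If $m\ge36\chi-6$, we must have $w=6$ and $N\in\{6\chi-1,\,6\chi\}$. There is then a single free orbit of singular fibres, all of type II. When $N=6\chi-1$ there is one more fibre of type II, over a fixed point. In a suitable coordinate,
$$J\colon\ y^2=x^3+t^N-1 ,$$
and $\sigma$ multiplies $t$ by a primitive $N$-th root of unity $\xi$. Its eigenvalues on the forms
$$t^{i-1}\,dt\wedge dx/y\qquad(1\le i\le p_g)$$
are $\varepsilon\xi^i$, for some $\varepsilon$ with $\varepsilon^6=1$. If $N=6\chi$, their orders divide $N$, which is too small. So $N=6\chi-1=6p_g+5$ and $m=6N=36p_g+30$.

Conversely, take $N=6p_g+5$ and $\varepsilon$ of order 6. Then $\varepsilon\xi$ has order $6N$, so the bound is attained for every $p_g\ge1$.

*End of the proof.* Let $S$ be of general type and $m\ge m_0$. Then $\sigma$ has finite order. Let $S'$ be the minimal model of $S/K$. It satisfies $p_g(S')\le p_g(S)$, and carries an automorphism of order $m$ acting faithfully on a 2-form. If $S'$ is of general type, part 3 gives $m\le33p_g(S')$. Otherwise the cases above give $m\le36p_g(S')+30$. This proves part 1.

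In part 2, a surface of general type is excluded by part 3, and the other surfaces have been treated above. **QED**

**Remark.** Wiman's curves and the extremal surfaces come from one construction, which continues in higher dimension. Let $F$ be a variety with $p_g=1$, on which $\mathbb Z_M$ acts by a faithful character of the top form. For $k\ge1$ let $C$ be the curve
$$z^M=t^N-1,\qquad N=M(k+1)-1 .$$
The holomorphic forms on $C$ having the character of $z^{-1}$ are spanned by $t^{i-1}dt/z$ with $1\le i\le k$. Let $\mathbb Z_M$ act on $z$ as it acts on the top form of $F$. A resolution of $(F\times C)/\mathbb Z_M$ then has $p_g=k$, and has a birational automorphism with an eigenvalue of order
$$M\bigl(M(k+1)-1\bigr).$$
For $M=2$ this is $4k+2$, and for $M=6$ it is $36k+30$. Taking for $F$ the $K3$ surface of order 66 gives threefolds with an eigenvalue of order $4356\,p_g+4290$. I do not know whether this is optimal.
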